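# Photon Mode Conversion in Axion Clouds around Magnetized Compact Objects: An Exact Sum Rule and Resonant Polarimetric Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polarization rotation produced by an axion background is usually taken to depend only on the field at the two ends of the ray. We show that this endpoint law is the zero-frequency limit of a more general relation in a magnetized vacuum. Starting from the Euler–Heisenberg theory with an axion coupling, we derive an exact sum rule for the conversion between the two photon modes: its logarithmic frequency integral equals $\pi g_{a\gamma\gamma}^2N_a/4$, where $N_a$ is the axion column density. Within two-mode geometric optics, the identity holds to all orders in the cloud amplitude and for arbitrary field strength and twist, provided the conversion is never complete. A vacuum-to-vacuum transit therefore does leave a signal. In a dipole field the signal is resonant, and exceeds the endpoint estimate by factors of order $(m_ar)^{1/2}$ for radial rays and $(m_ar)^{2/3}$ for grazing rays. At the same cloud density and angular threshold, the conditional sensitivity at $m_a=10^{-9}\,$eV improves from $2.5\times10^{-10}\,\mathrm{GeV}^{-1}$ to $1.1\times10^{-10}$ and $2.4\times10^{-11}\,\mathrm{GeV}^{-1}$, respectively. We also show that no cloud can move the photon delay outside the interval spanned by the two QED modes.

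## I. Introduction

Pulsars may be surrounded by the densest axion fields in the Galaxy. For $10^{-9}\lesssim m_a/\mathrm{eV}\lesssim10^{-4}$, axions produced in polar-cap discharges can remain bound to the star and reach densities near $10^{22}\,\mathrm{GeV\,cm^{-3}}$ [1]. An axion background rotates the plane of polarization by $g_{a\gamma\gamma}/2$ times the change of the field along the ray [2,3], so polarimetry is a natural probe of these clouds.

Chaichian, Couto e Silva and Sánchez-Vega [4] recently studied this system in the Euler–Heisenberg theory. They found picosecond delays for transverse propagation and recovered the endpoint law for propagation along the magnetic field. They concluded that a complete transit gives no leading rotation, and that the most favorable endpoint configuration reaches $g_{a\gamma\gamma}\simeq2.5\times10^{-10}\,\mathrm{GeV}^{-1}$ at $m_a=10^{-9}\,$eV. The linear QED birefringence and the circular axion birefringence were examined separately. These two effects do not commute, and the former is known to lock the polarization to the local magnetic field [5].

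Several related results are available. Medium effects have been included numerically in radiative transfer through black-hole axion clouds [6]. Matching a polarization splitting to $m_a$ is the principle of birefringent-cavity searches [7]. Closest to our work, Yao et al. [8,9] and Sun, Wu and Yun [10] showed that an oscillating background drives resonant photon–axion conversion, and ref. [10] interpreted the background as a twist of the magnetic field. Those analyses take the two photon modes to be degenerate. The magnetosphere is in the opposite regime, and the resonance studied here connects the two photon modes themselves.

We have two goals. The first is to find the law that replaces the endpoint formula when both kinds of birefringence act together. The answer is the sum rule (14), which to our knowledge is new. The second is to determine how much sensitivity this law adds to the benchmark of ref. [4].

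Section II derives the transport equation, and Sec. III bounds the time delay. Section IV contains the sum rule, the resonant spectra and the sensitivity. We conclude in Sec. V. Two appendices supply the analytic estimates.

## II. Theoretical Framework

We use Heaviside–Lorentz units with $\hbar=c=1$ and write $g\equiv g_{a\gamma\gamma}$. As in ref. [4], spacetime is flat and the backgrounds are prescribed.

### A. Field Equations along a Ray

The electromagnetic Lagrangian is

$$
\mathcal L=\tfrac12(\mathbf E^2-\mathbf B^2)+4\epsilon(\mathbf E^2-\mathbf B^2)^2+28\epsilon(\mathbf E\cdot\mathbf B)^2+g\phi\,\mathbf E\cdot\mathbf B,
\qquad \epsilon=\frac{\alpha^2}{90m_e^4}. \tag{1}
$$

For a probe $(\mathbf e,\mathbf b)$ on a background $(\mathbf E,\mathbf B,\phi)$, the anisotropic part of the quadratic Lagrangian is

$$
\mathcal L_2=16\epsilon(\mathbf E\cdot\mathbf e-\mathbf B\cdot\mathbf b)^2+28\epsilon(\mathbf B\cdot\mathbf e+\mathbf E\cdot\mathbf b)^2 .
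$$

The other Euler–Heisenberg terms rescale the Maxwell and axion terms by $1+\mathcal O(\epsilon B^2)$ and are dropped. The probe then obeys Faraday's law together with

$$
\nabla\times\mathbf b-\dot{\mathbf e}=\mathbf J,\qquad
\mathbf J=g(\dot\phi\,\mathbf b+\nabla\phi\times\mathbf e)+\partial_t\frac{\partial\mathcal L_2}{\partial\mathbf e}+\nabla\times\frac{\partial\mathcal L_2}{\partial\mathbf b}. \tag{2}
$$

Consider a wave of frequency $\omega$ traveling along $\hat{\mathbf k}$, with $\omega\gg m_a$ and a wavelength far below the background scales. A prime denotes $d/ds=\partial_t+\hat{\mathbf k}\cdot\nabla$, and a subscript $T$ denotes the transverse part. The two Maxwell equations combine into $(\mathbf e-\hat{\mathbf k}\times\mathbf b)_T'=-\mathbf J_T$. Setting $\mathbf b=\hat{\mathbf k}\times\mathbf e$ at leading order gives

$$
\mathbf e'=i\omega\left[28\epsilon\,\mathbf Q(\mathbf Q\cdot\mathbf e)+16\epsilon\,\tilde{\mathbf Q}(\tilde{\mathbf Q}\cdot\mathbf e)\right]-\frac g2\,\phi'\,\hat{\mathbf k}\times\mathbf e, \tag{3}
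$$

where $\mathbf Q=\mathbf B_T-\hat{\mathbf k}\times\mathbf E$ and $\tilde{\mathbf Q}=\hat{\mathbf k}\times\mathbf Q$. Mixing with freely propagating axions [11] is omitted here and bounded in Appendix B.

### B. Local Modes and the Effective Twist

The local modes are $\hat{\mathbf e}_\parallel=\mathbf Q/Q$ and $\hat{\mathbf e}_\perp=\hat{\mathbf k}\times\hat{\mathbf e}_\parallel$, with

$$
n_\parallel-1=28\epsilon Q^2,\qquad n_\perp-1=16\epsilon Q^2,\qquad
\delta n\equiv n_\parallel-n_\perp\simeq4.0\times10^{-8}\left(\frac{Q}{10^{12}\,\mathrm G}\right)^2 . \tag{4}
$$

Let $\chi$ be the position angle of $\mathbf Q$, so that $\hat{\mathbf e}_\parallel'=\chi'\hat{\mathbf e}_\perp$ and $\hat{\mathbf e}_\perp'=-\chi'\hat{\mathbf e}_\parallel$. We write $\mathbf e=e^{i\omega\int(n_\perp-1)ds}(u\,\hat{\mathbf e}_\perp+v\,\hat{\mathbf e}_\parallel)$. Equation (3) becomes

$$
\boxed{u'=-\theta'v,\qquad v'=i\omega\,\delta n\,v+\theta'u,\qquad \theta=\chi+\frac g2\phi .} \tag{5}
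$$

The ray runs from the source at $s=0$ to the observer at $s=L$, where $\phi=0$. We take the source to emit in the perpendicular mode, $u(0)=1$ and $v(0)=0$. For real $\omega$, $|u|^2+|v|^2=1$, and $P=|v|^2$ is the conversion probability.

The cloud can also change $\chi$ through the electric field it induces. Without plasma, a slow cloud induces $\mathbf E=-g\phi\mathbf B$, which is the background used in ref. [4]. Then $\mathbf Q=\mathbf B_T+g\phi\,\hat{\mathbf k}\times\mathbf B_T$ is turned by the angle $g\phi$, and the axion term in $\theta$ becomes $3g\phi/2$. When the plasma frequency satisfies $\omega_{\rm pl}\gg m_a$, the induced field is instead suppressed by $m_a^2/\omega_{\rm pl}^2$ [1].

A canonical pulsar has $\omega_{\rm pl}\sim10^{-5}\,$eV near its surface, so we adopt the screened case, in which $\chi$ and $\delta n$ do not depend on the cloud. In the unscreened case, the leading-order amplitudes below are three times larger. The plasma contribution to $\delta n$ is negligible for $\omega\gg\omega_{\rm pl}/(24\epsilon B^2)^{1/2}\simeq0.04\,$eV.

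## III. Bounding the Time Delay

Define $t_{\perp,\parallel}=\int_0^L(n_{\perp,\parallel}-1)\,ds$, restore the common phase in eq. (5), and expand the solution in powers of $\theta'$. The $j$th term is an integral over $j$ ordered points at which the photon changes mode. The series converges absolutely, since it is dominated by $\exp\int|\theta'|ds$.

In each term the frequency enters only through $e^{i\omega\Delta t}$. Here $\Delta t=\int(n-1)ds$, with $n$ equal to $n_\perp$ or $n_\parallel$ on each segment. The response to a short pulse is therefore supported in

$$
\boxed{t_\perp\le\Delta t\le t_\parallel .} \tag{6}
$$

This elementary argument holds for any direction, any cloud profile and any value of $g\phi$. For the 30 km slab with $B_T=10^{12}\,$G considered in ref. [4], the interval runs from $5.3$ to $9.3\,$ps. The largest delay found there at one benchmark point is thus an upper bound for every cloud described by eq. (5).

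## IV. Polarization Observables: Beyond the Endpoint Law

### A. Range of validity of the endpoint law

Let $\tau(s)=\int_0^s\delta n\,ds$ be the accumulated delay between the modes. If $\chi$ is constant, one iteration of eq. (5) gives

$$
v(L)=\frac g2\int_0^Lds\,\phi'(s)\,e^{i\omega[\tau(L)-\tau(s)]}+\mathcal O(g^3). \tag{7}
$$

The conversion amplitude is the Fourier transform of $d\phi/d\tau$, and the photon frequency is the conjugate variable. The endpoint law $v=g[\phi(L)-\phi(0)]/2$ is its value at $\omega=0$, and applies when $\omega\tau(L)\ll1$.

For a radial ray leaving $r=15\,$km in a dipole field, $\tau(L)=r\,\delta n(r)/5$. The benchmark values of ref. [4], $10^{12}\,$G and $100\,$keV, give $\omega\tau(L)\simeq6\times10^7$ for a transverse field. At this energy the endpoint law requires $B_T\lesssim10^8\,$G. For $\omega\delta n\gg m_a$, integration by parts shows that the contribution of the emission point is suppressed by $m_a/(\omega\delta n)$. The signal must then come from the interior of the ray.

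### B. The column-density sum rule

We separate the cloud into positive- and negative-frequency parts,

$$
\phi=\Phi\,e^{-i\eta}+\bar\Phi\,e^{i\eta}, \tag{8}
$$

and denote the average over the overall phase $\eta$ by $\langle\cdots\rangle$. For a monochromatic cloud this is the average over photon arrival times. The function $\Phi(\mathbf x,t)$ may contain any mixture of energies and momenta.

The axion number current is $i(\bar\Phi\,\partial^\mu\Phi-\Phi\,\partial^\mu\bar\Phi)=(n_a,\mathbf j_a)$. The column density seen by the photon is

$$
N_a=i\int_0^L(\bar\Phi\Phi'-\Phi\bar\Phi')\,ds=\int_0^L(n_a-\hat{\mathbf k}\cdot\mathbf j_a)\,ds . \tag{9}
$$

For a cloud at rest this is $\int ds\,\rho_a/m_a$.

We make two assumptions:

1. The functions $\theta$ and $\delta n$ are smooth on $[0,L]$, with $\delta n>0$.
2. The conversion is never complete: $P<1$ for all $s$, all $\eta$ and all real $\omega$.

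A sufficient condition for the second is $\int|\theta'|ds<\pi/2$. Neither adiabaticity nor a small coupling is assumed.

The quantity that obeys the sum rule is

$$
S(s,\omega)=\left\langle-\ln(1-P)\;\partial_\eta\arg v\right\rangle
=\left\langle h(P)\,\mathrm{Im}(\bar v\,\partial_\eta v)\right\rangle,
\qquad h(P)=-\frac{\ln(1-P)}{P}. \tag{10}
$$

The second form is regular at $v=0$. The factor $-\ln(1-P)$ is the optical depth for conversion, and $\partial_\eta\arg v$ counts the quanta that the converted photon has given to the cloud.

We first compute how $S$ changes along the ray. Since $d(Ph)/dP=1/(1-P)=1/|u|^2$, direct differentiation gives

$$
\partial_s\!\left[h\,\mathrm{Im}(\bar v\,\partial_\eta v)\right]-\partial_\eta\!\left[h\,\mathrm{Im}(\bar v\,v')\right]
=\frac{2\,\mathrm{Im}(\bar v'\,\partial_\eta v)}{|u|^2}.
$$

By eq. (5), the right-hand side equals

$$
\omega\,\delta n\,\partial_\eta\ln(1-P)+2\theta'\,\mathrm{Im}\frac{\partial_\eta v}{u}.
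$$

Total $\eta$ derivatives vanish on averaging, so

$$
\partial_sS=2\left\langle\theta'\,\mathrm{Im}\,G\right\rangle,\qquad G\equiv\frac{\partial_\eta v}{u}. \tag{11}
$$

We next integrate over frequency. Appendix A shows that $G$ is analytic for $\mathrm{Im}\,\omega\ge0$, decays there as $1/|\omega|$, and satisfies $G(-\omega)=\overline{G(\omega)}$ on the real axis. Applying Cauchy's theorem to $G/\omega$, with the contour indented at the origin, yields

$$
\int_0^\infty\frac{d\omega}{\omega}\,\mathrm{Im}\,G=\frac\pi2\,G\big|_{\omega=0}=\frac\pi2\,\partial_\eta[\theta(s)-\theta(0)]. \tag{12}
$$

The last step uses the solution at $\omega=0$, namely $u=\cos[\theta(s)-\theta(0)]$ and $v=\sin[\theta(s)-\theta(0)]$. Because $S$ vanishes at $s=0$, eqs. (11) and (12) give

$$
\int_0^\infty\frac{d\omega}{\omega}\,S(L,\omega)=\pi\int_0^L\langle\theta'\,\partial_\eta\theta\rangle\,ds-\pi\big\langle[\theta(L)-\theta(0)]\,\partial_\eta\theta(0)\big\rangle . \tag{13}
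$$

The observer is outside the cloud, so $\theta(L)$ is independent of $\eta$. The last term is then the average of a total derivative and vanishes. In the first term the magnetic twist averages out, and eq. (8) gives $\langle\theta'\partial_\eta\theta\rangle=\tfrac{i}{4}g^2(\bar\Phi\Phi'-\Phi\bar\Phi')$. We arrive at

$$
\boxed{\int_0^\infty\frac{d\omega}{\omega}\left\langle-\ln(1-P)\;\partial_\eta\arg v\right\rangle_{s=L}=\frac\pi4\,g^2N_a .} \tag{14}
$$

This is an exact property of eq. (5). It covers both emission inside the cloud and a complete transit. The magnetic field decides at which frequencies the signal appears, but has no effect on its integral.

Mathematically, eq. (5) in the variable $\tau$ is the Zakharov–Shabat problem [12]. Equation (13) reflects the known canonical character of its scattering transform [13]. The new step is to recognize the associated invariant as the axion column density, which makes it a statement about polarimetry.

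The meaning of eq. (14) is simplest at weak coupling. Write $v(L)=v_0+v_+e^{i\eta}+v_-e^{-i\eta}+\mathcal O(g^2)$, where $v_0$ is the conversion caused by the magnetic twist alone. For a cloud at rest, $v_\pm$ are the sidebands at $\omega\mp m_a$. Then

$$
S=\frac{|v_+|^2-|v_-|^2}{1-|v_0|^2}+\mathcal O(g^4). \tag{15}
$$

For constant $\chi$ we have $v_0=0$ and $\langle P\rangle=|v_+|^2+|v_-|^2$. Hence, at order $g^2$,

$$
\int_0^\infty\frac{d\omega}{\omega}\,\langle P\rangle\ge\frac\pi4\,g^2N_a . \tag{16}
$$

A transit through a cloud with $N_a>0$ therefore cannot be null at all frequencies, although its endpoint contrast is zero. Conversely, when the sideband $v_+$ dominates, no magnetic geometry can give a larger integrated signal than eq. (14).

### C. Resonant conversion in a dipole field

To locate the signal in frequency, we use the coherent cloud of ref. [4], with $\Phi=\tfrac12\phi_0(r)e^{-im_at}$ and $\rho_a=m_a^2\phi_0^2/2$. Up to a constant phase, eq. (7) gives

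$$
v_+=\frac g4\int_0^Lds\,(\phi_0'+im_a\phi_0)\,e^{i[m_as-\omega\tau(s)]}. \tag{17}
$$

The phase is stationary where

$$
\omega\,\delta n=m_a,\qquad\text{that is,}\qquad
\omega\simeq2.5\,\mathrm{keV}\left(\frac{m_a}{10^{-4}\,\mathrm{eV}}\right)\left(\frac{10^{12}\,\mathrm G}{B_T}\right)^2. \tag{18}
$$

At this point the fast mode turns into the slow mode by stimulated emission of an axion into the cloud. The amplitude $v_-$ has no stationary point. Since $\delta n$ falls to zero far from the star, every outgoing photon that starts with $\omega\delta n>m_a$ crosses the resonance.

The observed position angle is shifted by $\mathrm{Re}(v/u)$, so it oscillates with amplitude $\Delta\alpha\simeq|v_+|$. The ellipticity oscillates in quadrature. We evaluate eq. (17) for $m_ar\gg1$ on two families of rays with constant $\chi$.

**Radial emission.** Here $\delta n\propto r^{-6}$, so $|\omega\,\delta n'|=6m_a/r_*$ at the resonant radius $r_*$. Stationary phase gives

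$$
\langle P\rangle\simeq\left(\frac{g\phi_0m_a}{4}\right)^2\frac{2\pi}{|\omega\,\delta n'|}=\frac{\pi}{24}\,g^2\,\frac{\rho_a(r_*)}{m_a}\,r_*,
\qquad
\Delta\alpha_{\rm rad}\simeq g\phi_0(r_*)\sqrt{\frac{\pi m_ar_*}{48}} . \tag{19}
$$

Because $d\omega/\omega=6\,dr_*/r_*$, this spectrum integrates to $\pi g^2N_a/4$, which checks eq. (14) independently. It also shows that the spectrum maps the density profile, with each photon energy selecting one radius.

The stationary-phase expansion has relative corrections of order $1/(m_ar_*)$. Emission at radius $R$ adds boundary terms of size $g\phi_0(R)/\{4[(r_*/R)^6\mp1]\}$ to $v_\pm$. Higher orders in $g\phi_0$ replace $P$ by $1-e^{-P}$ through the Landau–Zener formula [14], a change below one percent for $\Delta\alpha\le0.1$.

**Grazing transit.** Consider a ray in the magnetic equatorial plane with impact parameter $r_0$, and let $z$ be the distance from closest approach. Then $\delta n=\delta n_0(1+z^2/r_0^2)^{-3}$, and the two resonant points merge when $\omega\delta n_0\simeq m_a$. Near $z=0$ the phase in eq. (17) is

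$$
(m_a-\omega\delta n_0)z+\frac{z^3}{3\ell^3},\qquad \ell=\left(\frac{r_0^2}{3m_a}\right)^{1/3}.
$$

The integral is therefore an Airy function,

$$
|v_+|\simeq\frac\pi2\,g\phi_0(r_0)\,m_a\ell\,\big|\mathrm{Ai}[(m_a-\omega\delta n_0)\ell]\big| .
$$

Using $\max\mathrm{Ai}=0.536$, its peak value is

$$
\Delta\alpha_{\rm gr}\simeq0.58\,g\phi_0(r_0)\,(m_ar_0)^{2/3}. \tag{20}
$$

The fractional bandwidth of the peak and the relative corrections are both of order $(m_ar_0)^{-2/3}$. The endpoint law predicts zero for this geometry.

### D. Conditional sensitivity and existing limits

We keep the local density $\rho_a=10^{22}\,\mathrm{GeV\,cm^{-3}}$ and the radius $15\,$km of ref. [4], and place the resonance at that radius. For $m_a=10^{-9}\,$eV this gives $m_ar=76$. Table I compares the resulting amplitudes with the two-endpoint envelope $g\phi_0$, the largest signal allowed by the endpoint law.

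| $m_a$ (eV) | Endpoint envelope [4] | Radial, eq. (19) | Grazing, eq. (20) | Resonant $B_T$ at 100 keV |
|---|---|---|---|---|
| $10^{-9}$ | $3.9\times10^{-3}$ | $8.7\times10^{-3}$ | $4.1\times10^{-2}$ | $5.0\times10^{8}$ G |
| $10^{-8}$ | $3.9\times10^{-4}$ | $2.8\times10^{-3}$ | $1.9\times10^{-2}$ | $1.6\times10^{9}$ G |
| $10^{-7}$ | $3.9\times10^{-5}$ | $8.7\times10^{-4}$ | $8.8\times10^{-3}$ | $5.0\times10^{9}$ G |

*Table I. Amplitude of the position-angle oscillation, in radians, for $g=10^{-11}\,\mathrm{GeV}^{-1}$ and a screened induced field.*

With the same threshold as ref. [4], $\Delta\alpha_{\min}=0.1\,$rad, we obtain at $m_a=10^{-9}\,$eV

$$
\boxed{g^{\rm sens}_{\rm rad}\simeq1.1\times10^{-10}\,\mathrm{GeV}^{-1},\qquad g^{\rm sens}_{\rm gr}\simeq2.4\times10^{-11}\,\mathrm{GeV}^{-1}.} \tag{21}
$$

These improve on $2.5\times10^{-10}\,\mathrm{GeV}^{-1}$ by factors of about 2 and 10. In the same two geometries, the endpoint law gives $5.1\times10^{-10}\,\mathrm{GeV}^{-1}$ and no sensitivity, respectively. For $R=12\,$km and an illustrative profile $\rho_a\propto r^{-4}$, the corrections listed in Sec. IV C are at the ten percent level.

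The gain grows with the mass, because the amplitudes fall as $m_a^{-1/2}$ and $m_a^{-1/3}$ instead of $m_a^{-1}$. At $m_a=10^{-4}\,$eV, the leading-order gains over the envelope are $7\times10^2$ and $2\times10^4$, before the factor of three from the unscreened field. We quote no sensitivity at that mass, since the couplings needed to reach 0.1 rad are already excluded.

Three conditions accompany eq. (21).

First, the resonance must lie in the dense part of the cloud. The quoted values apply for $B_T$ between about $5\times10^8\,$G (at 100 keV) and $3\times10^9\,$G (at 2.8 keV). This means a ray near the magnetic axis or a weakly magnetized star, although the restriction is milder than the one the endpoint law needs. For $B_T=10^{12}\,$G at 15 km and $\omega=100\,$keV, the resonance moves out to 190 km. With $\rho_a\propto r^{-4}$, the amplitude is then ten times *smaller* than the one-endpoint estimate.

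Second, the oscillating angle requires a coherent cloud, as in ref. [4], and also adequate energy resolution. On a radial ray the phase of $v_+$ changes by $m_ar_*/5$ per unit $\ln\omega$, so the resolution must be better than about 7% at $10^{-9}\,$eV. Without it, the signal survives as a reduction of the polarization degree to $1-2\langle P\rangle$. This reduction exceeds the one-endpoint value, for which $\langle P\rangle=g^2\phi_0^2/8$, by the factor $\pi m_ar_*/6$.

Third, the density is an input and has not been derived for these stars and couplings. Chance transits are also extremely rare [4].

Equation (21) is therefore a conditional benchmark and does not exclude any parameter space. The grazing value lies below the CAST limit of $5.8\times10^{-11}\,\mathrm{GeV}^{-1}$ [15], but neither value surpasses the strongest astrophysical bounds, such as those from polar-cap radio emission [16].

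## V. Conclusions

We have treated QED birefringence and axion birefringence in a single transport equation. The cloud cannot delay a photon beyond the slower QED mode, but its effect on polarization is much richer than an endpoint rotation.

The central result is the sum rule (14). It fixes the frequency-integrated mode conversion in terms of the coupling and the axion column density alone, to all orders in the cloud amplitude. In a dipole field this weight is carried by the resonance $\omega\delta n=m_a$. The resonance makes complete transits visible, improves the conditional sensitivity of ref. [4] by up to an order of magnitude at $10^{-9}\,$eV, and weakens the loss of signal at larger masses.

Turning these results into a constraint will require a self-consistent cloud, a model of the polarized source, and the inclusion of stellar rotation and gravity. The sum rule provides an exact check on such calculations wherever the two-mode description applies.

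## Appendix A: Analytic Properties of the Mode Amplitudes

Equation (5) is equivalent to

$$
v(s)=\int_0^sd\sigma\,e^{i\omega[\tau(s)-\tau(\sigma)]}\,\theta'(\sigma)u(\sigma),\qquad
u(s)=1-\int_0^sd\sigma\,\theta'(\sigma)v(\sigma). \tag{A1}
$$

The iterated series converges uniformly on compact sets of $\omega$, so $u$ and $v$ are entire functions of $\omega$. Complex conjugation of eq. (A1) gives $u(-\omega)=\overline{u(\omega)}$ and $v(-\omega)=\overline{v(\omega)}$ for real $\omega$.

**Decay.** For $\mathrm{Im}\,\omega\ge0$ the exponential has modulus at most one. Grönwall's inequality then gives $|u|+|v|\le e^V$, with $V=\int_0^L|\theta'|ds$. Since $u'=-\theta'v$ is bounded independently of $\omega$, so is the derivative of $\theta'u/\delta n$. One integration by parts in eq. (A1) yields

$$
v=\mathcal O(1/|\omega|),\qquad u=1+\mathcal O(1/|\omega|),
$$

uniformly in $s$ and $\eta$. Differentiating eq. (A1) with respect to $\eta$ gives a system with the same kernel and bounded sources. The same steps show that $\partial_\eta v=\mathcal O(1/|\omega|)$.

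**Absence of zeros.** Choose a half-disk in the upper half-plane so large that $|u-1|<1/2$ on and beyond its arc. On the real axis, $|u|^2=1-P>0$ by assumption 2. The number of zeros of $u$ in the half-disk, given by the argument principle, is therefore a continuous integer-valued function of $s$. It vanishes at $s=0$, where $u=1$, and hence for every $s$. Thus $G=\partial_\eta v/u$ has the properties used in eq. (12).

**Order of integration.** The function $\mathrm{Im}\,G/\omega$ is bounded near $\omega=0$, where $G$ is real, and is $\mathcal O(\omega^{-2})$ at infinity. Both bounds are uniform in $s$ and $\eta$, so the integrations leading to eq. (13) may be interchanged.

**A sufficient condition.** For real $\omega$, eq. (5) implies $d|v|/ds\le|\theta'|\sqrt{1-|v|^2}$ wherever $v\ne0$. It follows that $\arcsin|v|\le V$, and $V<\pi/2$ guarantees assumption 2. For the two benchmarks of eq. (21), with $R=12\,$km and $\rho_a\propto r^{-4}$, we have $V\simeq g\phi_0(R)m_aR/\pi\simeq1.4$ and $V\simeq g\phi_0(r_0)m_ar_0\simeq0.7$.

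## Appendix B: Conservative Bound on Mixing with Free Axions

The parallel mode also couples to a propagating axion amplitude $a$, with strength $M=gB_T/2$ [11]. With a suitable phase convention, this adds $iMa$ to the equation for $v'$, while $a'=i\Delta_aa+iMv$ with $\Delta_a$ real and $a(0)=0$. Hence $|a(s)|\le\int_0^sM|v|\,d\sigma$.

The propagator of eq. (5) is unitary, so the additional source changes the final photon state by at most

$$
\int_0^LM|a|\,ds\le\frac{\mu^2}{2}\,\sup_s|v|,\qquad \mu=\int_0^LM\,ds . \tag{B1}
$$

Mixing therefore corrects the conversion amplitude only at relative order $g^2$.

In a dipole field, $\mu=gB_T(R)R/4$ on a radial ray and $\mu=gB_T(r_0)r_0$ on a grazing ray. For the couplings in eq. (21), with $R=12\,$km and $B_T=3\times10^9\,$G at 15 km, these are $0.20$ and $0.11$. The corresponding values of $\mu^2/2$ are $2\%$ and $0.6\%$, and they are smaller for every entry of Table I. The bound ignores the additional suppression from the QED phase mismatch.

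## References

1. D. Noordhuis, A. Prabhu, C. Weniger and S. J. Witte, Phys. Rev. X **14**, 041015 (2024).
2. S. M. Carroll, G. B. Field and R. Jackiw, Phys. Rev. D **41**, 1231 (1990).
3. D. Harari and P. Sikivie, Phys. Lett. B **289**, 67 (1992).
4. M. M. Chaichian, B. A. Couto e Silva and B. L. Sánchez-Vega, arXiv:2604.03945.
5. J. S. Heyl and N. J. Shaviv, Mon. Not. R. Astron. Soc. **311**, 555 (2000); Phys. Rev. D **66**, 023002 (2002).
6. Y. Chen et al., "Birefringence Tomography for Axion Cloud," arXiv:2208.05724.
7. H. Liu, B. D. Elwood, M. Evans and J. Thaler, "Searching for Axion Dark Matter with Birefringent Cavities," arXiv:1809.01656.
8. R.-M. Yao, X.-J. Bi, P.-F. Yin and Q.-G. Huang, "Resonant photon-axion conversion driven by axion dark matter oscillations," arXiv:2601.02115.
9. R.-M. Yao, X.-J. Bi, P.-F. Yin and Q.-G. Huang, "Sideband Structure of Axion Electrodynamics," arXiv:2607.02232.
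10. C. Sun, S.-Y. Wu and S. Yun, "Dark Matter Assisted Axion-Magnetic Resonance," arXiv:2611.32906.
11. G. Raffelt and L. Stodolsky, Phys. Rev. D **37**, 1237 (1988).
12. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).
13. L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).
14. C. Zener, Proc. R. Soc. Lond. A **137**, 696 (1932).
15. K. Altenmüller et al. (CAST Collaboration), Phys. Rev. Lett. **133**, 221005 (2024).
16. D. Noordhuis et al., "Novel Constraints on Axions Produced in Pulsar Polar-Cap Cascades," arXiv:2209.09917.
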